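\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\BC{\mathbf C}
\newcommand\BF{\mathbf F}
\newcommand\BN{\mathbf N}
\newcommand\BR{\mathbf R}
\newcommand\BZ{\mathbf Z}
\newcommand\CE{\mathcal E}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\lp{\langle}
\newcommand\rp{\rangle}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\newcommand\Nil{\operatorname{Nil}}
\newcommand\Tr{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\rem{\par\medskip\noindent\refstepcounter{thm}\textbf{Remark \thethm.}\ }

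\begin{document}

\title{Diagram automorphisms and positivity for quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable representations of a quiver over $\BF_q$, with a coprime dimension
vector, are counted by a polynomial in $q$ with non-negative coefficients.
For species, that is, for quivers twisted by a diagram automorphism, negative
coefficients occur. We determine the sets of field degrees for which
positivity always holds: they are the sets totally ordered by divisibility.
It follows that a diagram automorphism whose orbit lengths form such a set has
non-negative trace on each cohomology group of the moduli space. We also
deduce the positivity of Kac polynomials for a class of species with loops.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}

\para
Let $Q$ be a finite quiver with vertex set $I$, and let $\theta : \BZ^I \to \BZ$
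be a linear form. A non-zero vector $\al \in \BN^I$ is called $\theta$-coprime if
$\theta(\al) = 0$ and $\theta(\be) \ne 0$ for all $0 < \be < \al$. For such
$\al$, the $\theta$-stable representations of dimension $\al$ have a smooth
moduli space (King [Ki]). Reineke [R] gave a formula for the number of its
$\BF_q$-points. This number is a polynomial in $q$, and its coefficients are
non-negative because they are Betti numbers.

In the symmetrizable case, quivers are replaced by species [DR]. Each vertex
$i$ now carries a field $\BF_{q^{d_i}}$, and each arrow $h : i \to j$ carries a
field $\BF_{q^{d_h}}$, where $d_h$ is a common multiple of $d_i$ and $d_j$.
We call the numbers $d_i, d_h$ the degrees of the species. A species is the
same thing as a quiver with an automorphism $\si$, the degrees being the
lengths of the orbits [DD]. Reineke's formula still holds, but the
coefficients are now traces of $\si$, and they can be negative. For one arrow
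of degree $6$ joining vertices of degrees $2$ and $3$, and for $\al = (1,1)$,
the number of stable representations is
\begin{equation*}
\tag{0.1.1}
\frac{(q-1)(q^6-1)}{(q^2-1)(q^3-1)} = q^2 - q + 1.
\end{equation*}

\para
The same polynomial is known from quantum cluster algebras. Lee, Li, Rupel and
Zelevinsky [LLRZ] found it, up to normalization, as a coefficient of a quantum
greedy element in rank two, for the exchange exponents $(b,c) = (2,3)$. They
conjectured that no negative coefficient occurs if $b \mid c$ or $c \mid b$;
see Tang [T] for recent work on this conjecture. In the skew-symmetric case of
any rank, Davison and Mandel [DM] deduced the positivity of quantum theta
functions from that of the invariants counting stable representations. It is
therefore natural to ask for which degrees these counting invariants are
positive, whatever the quiver may be. We answer this question for coprime
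dimension vectors.

\para
A set of positive integers is called a chain if it is totally ordered by
divisibility. For a species $Q$ and a $\theta$-coprime vector $\al$, put
\begin{equation*}
\tag{0.3.1}
g(\al) = \gcd\{ d_i\al_i \mid i \in I\}, \qquad
N^{\theta}_{\al}(q) = \sum_V \frac{q^{g(\al)} - 1}{|\Aut V|},
\end{equation*}
where $V$ runs over the isomorphism classes of $\theta$-stable representations
of dimension $\al$. If $g(\al) = 1$, each term of the sum equals $1$. We say
that $\al$ is reduced if $g(\al) = \gcd\{ d_i \mid \al_i > 0\}$. This includes
the case $g(\al) = 1$. Our main result is the following. The quiver may have
loops and oriented cycles.

\begin{thm}
Let $Q$ be a species whose degrees form a chain, and let $\al$ be
$\theta$-coprime. Assume that $\al$ is reduced, or that $Q$ has at most two
distinct degrees. Then $N^{\theta}_{\al}(q) \in \BN[q]$.
\end{thm}

The chain condition cannot be weakened.

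\begin{cor}
For a set $S$ of positive integers, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is a chain.
\item[(ii)] For every species with all $d_i \in S$ and with
$d_h = \operatorname{lcm}(d_i,d_j)$ for $h : i \to j$, and for every $\theta$
and every reduced $\theta$-coprime $\al$, we have $N^{\theta}_{\al}(q) \in \BN[q]$.
\end{enumerate}
\end{cor}

\para
Theorem 0.4 has the following two applications, which are proved in Section 2.
The hypothesis on $\si$ in the first one holds, for example, if $\si$ has prime
power order, or if each of its orbits is either free or a fixed point.

\begin{thm}
Let $\wt Q$ be an acyclic quiver, and $\si$ an automorphism of $\wt Q$ whose
orbit lengths on vertices and arrows form a chain. Let $\wt\al, \wt\theta$ be
$\si$-invariant, with $\wt\al$ being $\wt\theta$-coprime, and let $\mathcal M$ be
the complex moduli space of stable representations of dimension $\wt\al$.
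Then $\Tr(\si, H^{k}(\mathcal M, \BC)) \ge 0$ for all $k$.
\end{thm}

\begin{thm}
Let $Q$ be a species whose degrees form a chain, and which has a loop of degree
$d_i$ at each vertex $i$. If $g(\al) = 1$, then the number $A_{\al}(q)$ of
absolutely indecomposable representations of dimension $\al$ is a polynomial
in $\BN[q]$.
\end{thm}

For ordinary quivers, the positivity of $A_{\al}(q)$ is Kac's conjecture. It was
proved by Crawley-Boevey and Van den Bergh [CV] for indivisible $\al$, by
Mozgovoy [M] for quivers with a loop at each vertex, and by Hausel, Letellier
and Rodriguez-Villegas [HLR] in general.

\para
A trace need not be positive, so we express the coefficients as dimensions of
other vector spaces. The proof has two steps. First we construct a graded
Cohen--Macaulay module whose Hilbert series determines $N^{\theta}_{\al}$. It
is the sign component of a specialized Stanley--Reisner ring. For ordinary
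quivers this is the known passage to a maximal torus ([ES], [RSW]) and to the
polyhedra of flows [AH]. To account for the degrees, we give each arrow a
relation of the form $x^a = x'^{\,b}$, as in the symmetrizable quiver Hecke
algebras of [KL].

Next we need a system of parameters containing an invariant of degree $g(\al)$.
With the relations $x^a = x'^{\,b}$ there is none in general, because sums of
roots of unity can vanish (Remark 1.10). We therefore replace the power maps by
a tower of generic polynomials, which is possible precisely because the degrees
form a chain, and we prove that the deformed ring has a system of parameters of
the required degrees. For a single arrow of degree $n$ joining vertices of
degrees $1$ and $n$, and $\al = (m,1)$ with $m$ prime to $n$, Theorem 0.4 is the
positivity of the rational $q$-Catalan numbers, due to Haiman [H]. The use of a
generic system of parameters for such a statement goes back to [H], where the
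existence argument is credited to Kraft.

\rem
Some cases are left open. We do not treat non-reduced $\al$ when there are three
or more degrees, nor the invariants attached to divisible dimension vectors.
Since these also enter the scattering diagram, our result does not by itself
give the positivity of quantum theta functions for a chain of symmetrizers.

\section{Stable representations of species}

\para
A species $Q$ over $\BF_q$ consists of a finite quiver with vertex set $I$,
fields $k_i = \BF_{q^{d_i}}$ for the vertices and $k_h = \BF_{q^{d_h}}$ for the
arrows, and $\BF_q$-embeddings $k_i \to k_h$, $k_j \to k_h$ for each arrow
$h : i \to j$. A representation $V$ is a family of finite dimensional
$k_i$-vector spaces $V_i$ together with $k_h$-linear maps
$V_i \otimes_{k_i} k_h \to V_j \otimes_{k_j} k_h$. Its dimension is the vector
$(\dim_{k_i} V_i)_{i \in I}$. Put
\begin{equation*}
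\lp \be, \be' \rp = \sum_{i \in I} d_i\be_i\be'_i
    - \sum_{h : i \to j} d_h\be_i\be'_j, \qquad
\vf_n(t) = (1-t)(1-t^2)\cdots(1-t^n).
\end{equation*}
We write $\theta(V)$ for the value of $\theta$ on the dimension of $V$.

\para
Fix a $\theta$-coprime vector $\al$, and put $g = g(\al)$. After deleting
vertices, we assume that $\al_i > 0$ for all $i$. A representation $V$ of
dimension $\al$ is stable if and only if it has no subrepresentation $U$ with
$\theta(U) > 0$. In that case $\End V$ is a field $\BF_{q^s}$. Each $V_i$ is a
vector space over this field, so $s$ divides $g$. Hence $N^{\theta}_{\al}(q)$ is
an integer, and for $g = 1$ it is the number of stable representations.

The next lemma will be used both for representations and for graphs.

\begin{lem}
Let $L$ be a finite lattice and $\theta : L \to \BZ$ a function such that
$\theta(x \vee y) + \theta(x \wedge y) = \theta(x) + \theta(y)$. Put
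$L_+ = \{ x \in L \mid \theta(x) > 0 \}$. Let $w$ be an automorphism of $L$
preserving $\theta$. Then the sum of $(-1)^{|C|}$, over all totally ordered
subsets $C \subset L_+$ fixed by $w$ (the empty one included), is $1$ if
$L_+ = \emptyset$, and is $0$ otherwise.
\end{lem}

\begin{proof}
Assume that $L_+ \ne \emptyset$, and choose $x_0$ with $\theta(x_0)$ maximal.
For $x \in L_+$ we have
$\theta(x \wedge x_0) = \theta(x) + \theta(x_0) - \theta(x \vee x_0) > 0$.
The inequalities $x \ge x \wedge x_0 \le x_0$ show that the order complex of
$L_+$ is contractible. The assertion follows from the Hopf trace formula.
\end{proof}

\para
Let $\mathcal B$ be the set of sequences $\be = (\be^1, \dots, \be^s)$, $s \ge 1$,
of non-zero vectors in $\BN^I$ with sum $\al$, such that
$\theta(\be^1 + \cdots + \be^k) > 0$ for $1 \le k < s$. Define
\begin{equation*}
\tag{1.4.1}
H(t) = \sum_{\be \in \mathcal B} (-1)^{s-1}
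   \frac{t^{-\sum_{k < l}\lp \be^k, \be^l \rp}}
        {\prod_{i,k} \vf_{\be^k_i}(t^{d_i})}.
\end{equation*}
Reineke's formula [R] takes the form
\begin{equation*}
\tag{1.4.2}
N^{\theta}_{\al}(q) = q^{g - \lp \al, \al \rp}(1 - t^g)H(t), \qquad t = q^{-1}.
\end{equation*}
We recall the proof. Consider flags of subrepresentations whose successive
quotients have dimensions $\be^1, \dots, \be^s$. The number of such flags in
$V$, divided by $|\Aut V|$ and summed over all $V$ of dimension $\al$, equals
$|R_{\be}|/|P_{\be}|$. Here $R_{\be}$ is the space of representations
preserving a fixed flag of subspaces, and $P_{\be}$ is the stabilizer of that
flag in $\prod_i GL_{\al_i}(k_i)$. We have
\begin{align*}
|R_{\be}| &= q^{\sum_{h : i \to j} d_h(\al_i\al_j - \sum_{k<l}\be^k_i\be^l_j)}, \\
|P_{\be}| &= q^{\sum_i d_i(\al_i^2 - \sum_{k<l}\be^k_i\be^l_i)}
              \prod_{i,k}\vf_{\be^k_i}(t^{d_i}).
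\end{align*}
Apply Lemma 1.3, with $w = 1$, to the lattice of subrepresentations of each
$V$. The sum of $|\Aut V|^{-1}$ over the stable $V$ is then
$\sum_{\be \in \mathcal B}(-1)^{s-1}|R_{\be}|/|P_{\be}|$, which is
$q^{-\lp \al,\al\rp}H(t)$. This gives (1.4.2).

\para
From now on we assume that the degrees of $Q$ form a chain
$\de_0 < \de_1 < \cdots < \de_r$. Note that $\de_0$ is the degree of a vertex.
Put $n_j = \de_{j+1}/\de_j$ for $0 \le j < r$, and
\begin{equation*}
D = \{ k\de_j \mid 0 \le j < r, \ 1 \le k < n_j \}.
\end{equation*}
The numbers $k\de_j$ listed here are distinct. Choose disjoint sets $X_i$ with
$|X_i| = \al_i$. Let $X$ be their union, and $W$ the product of their symmetric
groups. We write $d_p = d_i$ for $p \in X_i$. Consider the graded ring
\begin{equation*}
P = \BC[\,c_a \ (a \in D), \ x_p \ (p \in X)\,], \qquad
\deg c_a = a, \quad \deg x_p = d_p.
\end{equation*}
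The group $W$ permutes the $x_p$ and fixes the $c_a$. For $0 \le j < r$, put
\begin{equation*}
\tag{1.5.1}
B_j(z) = z^{n_j} + \sum_{k=1}^{n_j - 1} c_{k\de_j}z^{n_j - k}.
\end{equation*}
For $p \in X$ and $\de_j \ge d_p$, define $x_p[\de_j] \in P$ inductively by
\begin{equation*}
x_p[d_p] = x_p, \qquad x_p[\de_{j+1}] = B_j(x_p[\de_j]).
\end{equation*}
Then $x_p[\de_j]$ is homogeneous of degree $\de_j$. Let
$Y \subset \BC^D \times \BC^X$ be the set of points at which the values
$x_p[\de_r]$ $(p \in X)$ all coincide, and denote their common value by $y$.
Since $x_p[\de_r]$ is monic in $x_p$, the map
\begin{equation*}
\tag{1.5.2}
\pi : Y \to \BC^D \times \BC, \qquad (c,x) \mapsto (c,y)
\end{equation*}
is finite and surjective. In particular $\dim Y = |D| + 1$.

\begin{prop}
Assume that $H(t) \ne 0$. There exists a $W$-stable homogeneous ideal
$\mathfrak a$ of $P$ with the following properties.
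\begin{enumerate}
\item[(i)] The zero set of $\mathfrak a$ is contained in $Y$, and
$P/\mathfrak a$ is Cohen--Macaulay of dimension $|D| + 1$.
\item[(ii)] The sign component of the $W$-module $P/\mathfrak a$ has Hilbert series
\begin{equation*}
t^{\nu}H(t)\prod_{a \in D}(1 - t^a)^{-1}, \qquad
\nu = \sum_{i} d_i\binom{\al_i}{2}.
\end{equation*}
\end{enumerate}
\end{prop}

\begin{prop}
Assume that $g = \de_0$, or that $r \le 1$. Then there exist homogeneous
elements $f_a \in P^W$ of degree $a$ $(a \in D)$ and $f_* \in P^W$ of degree $g$
whose only common zero on $Y$ is the origin.
\end{prop}

\para
The two propositions are proved in Sections 3 and 4. We now deduce Theorem 0.4
from them. For a chain of degrees, $\al$ is reduced exactly when $g = \de_0$, so
Proposition 1.7 applies. We may assume that $H(t) \ne 0$. The $|D|+1$ elements
$f_a, f_*$ form a homogeneous system of parameters of the Cohen--Macaulay ring
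$P/\mathfrak a$. Hence $P/\mathfrak a$ is a graded free module of finite rank
over the polynomial ring which they generate. As they are $W$-invariant, the
sign component is a graded direct summand, and so it is also free. By
Proposition 1.6 (ii), the generating function for the degrees of a basis is
\begin{equation*}
t^{\nu}(1 - t^g)H(t).
\end{equation*}
Thus $N^{\theta}_{\al}(q) \in \BN[q,q^{-1}]$ by (1.4.2). This Laurent polynomial
depends only on the quiver, the degrees, $\al$ and $\theta$. It takes an integer
value at every prime power by 1.2, so it is a polynomial. This proves
Theorem 0.4.

\para
We prove Corollary 0.5. The implication (i) $\Rightarrow$ (ii) is contained in
Theorem 0.4. Assume that $a, b \in S$ and that neither divides the other. Take
one arrow $1 \to 2$ with $d_1 = a$, $d_2 = b$, and put $\al = (1,1)$,
$\theta(\be) = \be_1 - \be_2$. Then $\al$ is reduced and $\theta$-coprime, with
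$g = \gcd(a,b) < \min(a,b)$. The stable representations are the non-zero maps,
so
\begin{equation*}
N^{\theta}_{\al}(q) = \frac{(1-q^g)(1 - q^{ab/g})}{(1-q^a)(1-q^b)}
   = 1 - q^g + (\text{higher terms}).
\end{equation*}
Hence (ii) fails.

\rem
Take one arrow of degree $n$ from a vertex of degree $1$ to a vertex of degree
$n$, with $\al = (m,1)$ and $\theta(\be) = \be_1 - m\be_2$, where $m < n$ is
prime to $n$. The stable representations are the injective maps
$\BF_q^m \to \BF_{q^n}$, and
\begin{equation*}
N^{\theta}_{\al}(q) = \frac{(1-q)\vf_{n-1}(q)}{\vf_m(q)\vf_{n-m}(q)}
\end{equation*}
is the rational $q$-Catalan number. This example shows why the variables $c_a$
are introduced. Let $(m,n) = (5,6)$, and let $\omega$ be a primitive cube root
of unity. The five numbers $1, -1, 1, \omega, \omega^2$ define a point of $Y$
with $c = 0$ and $y = 1$, at which every invariant of degree $1$ vanishes.
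So one cannot take $f_a = c_a$ for all $a$ in Proposition 1.7.

\section{Traces and Kac polynomials}

\para
We prove Theorem 0.7. The moduli space is smooth and projective, and it is
defined, together with the action of $\si$, over $\BZ[1/N]$ for some $N$. By
smooth and proper base change, we may replace it by the moduli space
$\mathcal M$ over $\overline{\BF}_q$, of large characteristic, and use $l$-adic
cohomology. Let $F$ be the Frobenius map. The numbers of points of $\mathcal M$
over finite fields are given by a polynomial [R]. By purity, the odd cohomology
vanishes, and all eigenvalues of $F$ on $H^{2k}$ are equal to $q^k$ (see
[CV, Appendix A]). As $\si$ commutes with $F$, the trace formula gives
\begin{equation*}
\tag{2.1.1}
|\mathcal M^{\si F}| = \sum_k \Tr(\si, H^{2k}(\mathcal M))\,q^k.
\end{equation*}

Let $Q$ be the species attached to $(\wt Q, \si)$ in [DD]. Its vertices and
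arrows are the $\si$-orbits, and its degrees are their lengths. Dimension
vectors of $Q$ are the $\si$-invariant dimension vectors of $\wt Q$, so
$\wt\al, \wt\theta$ give $\al, \theta$ for $Q$, and $\al$ is $\theta$-coprime.
We have $g(\al) = 1$. Otherwise we could choose $0 < \wt\be < \wt\al$ whose sum
over each orbit $i$ is $d_i\al_i/g(\al)$, and then $\wt\theta(\wt\be) = 0$.

By Lang's theorem, the isomorphism classes of representations of $Q$ correspond
to the $\si F$-stable isomorphism classes of representations of $\wt Q$ [DD].
This correspondence preserves semistability, because the Harder--Narasimhan
filtration is unique and therefore descends. It follows that
$|\mathcal M^{\si F}| = N^{\theta}_{\al}(q)$. This holds for infinitely many $q$,
so Theorem 0.7 follows from (2.1.1) and Theorem 0.4.

\para
We turn to Theorem 0.8. The reduction below is the one used for quivers by
Mozgovoy [M], starting from Hua's formula [Hu]. Let $\Nil V$ be the set of
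nilpotent endomorphisms of $V$, and consider the series in commuting variables
\begin{equation*}
Z = \sum_V \frac{|\Nil V|}{|\Aut V|}\,z^{\dim V}.
\end{equation*}
For an indecomposable $U$, let $k_U$ be the residue field of $\End U$. If
$V = \bigoplus_U U^{m_U}$, then $|\Nil V|/|\Aut V|$ is the product of the
corresponding ratios for the matrix algebras $M_{m_U}(k_U)$. Hence $Z$ is the
product, over all $U$, of power series in $z^{\dim U}$ which begin with
$1 + z^{\dim U}/(|k_U| - 1)$. The field $k_U$ lifts to a subfield of $\End U$,
so its degree divides $g(\dim U)$. Since $g(\al) = 1$, the vector $\al$ is
indivisible, and we obtain

\par\medskip\noindent
(2.2.1) \ The coefficient of $z^{\al}$ in $\log Z$ is $A_{\al}(q)/(q-1)$.
\par\medskip

We can also compute $Z$ by first choosing the Jordan type $\la^i$ of the
nilpotent endomorphism on each $V_i$. Let $m_{ik}$ be the number of parts of
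$\la^i$ equal to $k$, and put
$(\la^i, \la^j) = \sum_{k,l}\min(k,l)\,m_{ik}m_{jl}$. There are
$q^{d_h(\la^i,\la^j)}$ choices for the map attached to $h : i \to j$, and the
centralizer at $i$ has order
$q^{d_i(\la^i,\la^i)}\prod_k\vf_{m_{ik}}(q^{-d_i})$. Choose one loop of degree
$d_i$ at each vertex $i$, and let $\Omega$ be the set of the remaining arrows.
The chosen loops cancel the factors $q^{d_i(\la^i,\la^i)}$, and so
\begin{equation*}
\tag{2.2.2}
Z = \sum_{m} \frac{q^{\sum_{(h : i \to j) \in \Omega}d_h(\la^i,\la^j)}}
      {\prod_{i,k}\vf_{m_{ik}}(q^{-d_i})}\prod_{i,k}z_i^{km_{ik}}.
\end{equation*}

\para
Define a species $\wh Q$ as follows. Its vertices are the pairs $(i,k)$ with
$1 \le k \le \al_i$. The vertex $(i,k)$ has degree $d_i$ and carries a loop of
degree $d_i$. In addition, for each $(h : i \to j) \in \Omega$ and all $k,l$,
there are $\min(k,l)$ arrows of degree $d_h$ from $(i,k)$ to $(j,l)$, and as
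many from $(j,l)$ to $(i,k)$. The form $\lp\ ,\ \rp$ of $\wh Q$ is symmetric,
and the exponent of $q$ in the numerator of (2.2.2) is $-\lp m,m\rp/2$. Thus,
in the degrees $\le \al$, the series $Z$ is obtained from
\begin{equation*}
\wh Z = \sum_{V} \frac{q^{\lp \dim V, \dim V\rp/2}}{|\Aut V|}\,\wh z^{\,\dim V}
\end{equation*}
by the substitution $\wh z_{ik} = z_i^k$. Here $V$ runs over the
representations of $\wh Q$.

Let $m$ satisfy $\sum_k km_{ik} = \al_i$ for all $i$. Then $g(m) = 1$. So $m$ is
indivisible, and there is a linear form $\theta_m$ for which $m$ is
$\theta_m$-coprime. Since $\lp\ ,\ \rp$ is symmetric, the Harder--Narasimhan
filtration for the slope $\theta_m(\be)/\sum\be_{ik}$ writes $\wh Z$ as the
product, over all slopes, of the analogous series for the semistable
representations of that slope. No vector $0 < \be < m$ has slope $0$. Hence the
coefficient of $\wh z^{\,m}$ in $\log\wh Z$ is
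$q^{\lp m,m\rp/2}N^{\theta_m}_m(q)/(q-1)$. By (2.2.1),
\begin{equation*}
A_{\al}(q) = \sum_m q^{\lp m,m\rp/2}N^{\theta_m}_m(q).
\end{equation*}
The degrees of $\wh Q$ form a chain, so the right hand side lies in
$\BN[q,q^{-1}]$ by Theorem 0.4. It takes integer values at all prime powers, so
it lies in $\BN[q]$. This proves Theorem 0.8.

\rem
The chain condition is needed in both theorems. Let $\wt Q$ be the complete
bipartite quiver with two sources and three sinks, and let $\si$ permute each
part cyclically. For $\wt\al = (1,1;1,1,1)$ and $\wt\theta = (3,3;-2,-2,-2)$,
the moduli space is the del Pezzo surface of degree six, and $\si$ has trace
$-1$ on $H^2$ by (0.1.1). If a loop is added at each vertex of the
corresponding species, then $A_{(1,1)}(q) = q^5(q^2 - q + 1)$.

\section{The proof of Proposition 1.6}

\para
We keep the notation of 1.5. Let $\CE$ be the set of triples $\ve = (h,p,p')$,
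where $h : i \to j$ is an arrow, $p \in X_i$, $p' \in X_j$ and $p \ne p'$. We
regard $\ve$ as an edge from $p$ to $p'$, of degree $d_{\ve} = d_h$. A subset
$U \subset X$ has the dimension vector $(|U \cap X_i|)_i$, so $\theta(U)$ is
defined. For $\Gamma \subset \CE$, we say that $U$ is $\Gamma$-closed if no edge
of $\Gamma$ goes from $U$ to $X - U$. We say that $\Gamma$ is stable if
$\theta(U) \le 0$ for every $\Gamma$-closed $U$.

A stable $\Gamma$ is a connected graph on $X$. Indeed, if $U$ is a connected
component, then both $U$ and $X - U$ are $\Gamma$-closed. Hence $\theta(U) = 0$,
and $U = X$ because $\al$ is $\theta$-coprime.

Let $R = \BC[u_{\ve} \mid \ve \in \CE]$ with $\deg u_{\ve} = d_{\ve}$. Let
$\mathfrak b$ be the ideal spanned by those monomials whose support $F$ is such
that $\CE - F$ is not stable. The group $W$ acts on $R$ and preserves
$\mathfrak b$. For a graded $W$-module $M$, we write
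$\chi_M(w) = \sum_n\Tr(w,M_n)t^n$.

\para
Let $C$ be a sequence $U_1 \subsetneq \cdots \subsetneq U_{s-1}$ of subsets of
$X$ with all $\theta(U_k) > 0$, where $s \ge 1$. Put $U_0 = \emptyset$ and
$U_s = X$. The dimension vectors $\be^k$ of $U_k - U_{k-1}$ form an element
$\be \in \mathcal B$, which we call the type of $C$. The sequences of type
$\be$ form one $W$-orbit, with stabilizer
$W_{\be} = \prod_{i,k}\mathfrak S_{\be^k_i}$. Let $u_C$ be the product of the
$u_{\ve}$ over all edges $\ve$ which leave at least one $U_k$. Its degree is
\begin{equation*}
e(\be) = \sum_{h : i \to j}d_h\sum_{k<l}\be^k_i\be^l_j.
\end{equation*}
We claim that for $w \in W$,
\begin{equation*}
\tag{3.2.1}
\chi_{R/\mathfrak b}(w) = \chi_R(w)\sum_{wC = C}(-1)^{s-1}t^{\deg u_C}.
\end{equation*}
Both sides are sums over the monomials fixed by $w$. Take such a monomial, with
support $F$. It is divisible by $u_C$ if and only if every $U_k$ is
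$(\CE - F)$-closed. By Lemma 1.3, applied to the lattice of $(\CE - F)$-closed
sets, its total coefficient on the right hand side is $1$ if $\CE - F$ is
stable, and $0$ otherwise. This proves (3.2.1).

Consider the virtual graded character
\begin{equation*}
\tag{3.2.2}
\psi = \chi_P\,\chi_{R/\mathfrak b}/\chi_R
     = \sum_{\be \in \mathcal B}(-1)^{s-1}t^{e(\be)}
         \operatorname{Ind}_{W_{\be}}^W\chi_P.
\end{equation*}
The alternating polynomials in $n$ variables of degree $d$ have Hilbert series
$t^{d\binom n2}/\vf_n(t^d)$. Moreover
\begin{equation*}
e(\be) + \sum_{i,k}d_i\binom{\be^k_i}{2} = \nu - \sum_{k<l}\lp\be^k,\be^l\rp.
\end{equation*}
By Frobenius reciprocity and (1.4.1), we obtain

\par\medskip\noindent
(3.2.3) \ The multiplicity of the sign character in $\psi$ is
$t^{\nu}H(t)\prod_{a \in D}(1-t^a)^{-1}$.
\par\medskip

In particular, the assumption $H(t) \ne 0$ implies that $\mathfrak b \ne R$,
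that is, $\CE$ is stable.

\begin{lem}
The ring $R/\mathfrak b$ is Cohen--Macaulay, and $\mathfrak b$ has height $|X| - 1$.
\end{lem}

\begin{proof}
The ring $R/\mathfrak b$ is the Stanley--Reisner ring of the simplicial complex
$\Delta = \{ F \subset \CE \mid \CE - F \text{ is stable}\}$. Let $\Lambda$ be the
affine space of those $f \in \BR^{\CE}$ for which, at each $p \in X$, the outflow
minus the inflow is $\theta(\{p\})$. Since $\CE$ is connected,
$\dim\Lambda = |\CE| - |X| + 1$. Put $\Pi = \Lambda \cap \BR_{\ge 0}^{\CE}$. By
Gale's theorem on flows [G], a subset $\Gamma$ contains the support of a point of
$\Pi$ if and only if $\Gamma$ is stable. Thus $F \in \Delta$ if and only if some
point of $\Pi$ vanishes on $F$.

The support of a vertex of $\Pi$ is a forest. It is stable, hence connected, so
it is a spanning tree. Therefore exactly $\dim\Lambda$ of the coordinates vanish
at each vertex, and $\Pi$ is a simple polyhedron of dimension $\dim\Lambda$. It
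follows that $\Delta$ is the simplicial complex of the normal fan of $\Pi$. This
fan has convex support, so $\Delta$ is a sphere or a ball of dimension
$\dim\Lambda - 1$. By Reisner's criterion [BH, 5.3, 5.4], $R/\mathfrak b$ is
Cohen--Macaulay of dimension $|\CE| - |X| + 1$.
\end{proof}

\para
Define a graded $W$-equivariant homomorphism $R \to P$ by
\begin{equation*}
\tag{3.4.1}
u_{\ve} \mapsto x_p[d_h] - x_{p'}[d_h], \qquad \ve = (h,p,p'),
\end{equation*}
and put $\mathfrak a = \mathfrak bP$. At a zero of $\mathfrak a$, the edges for
which (3.4.1) vanishes form a stable graph, which is connected. Along each such
edge we have $x_p[\de_r] = x_{p'}[\de_r]$. Hence the zero set of $\mathfrak a$ lies
in $Y$, and so $\mathfrak a$ has height at least $|X| - 1$.

By Lemma 3.3, the minimal graded free resolution $K_{\bullet}$ of
$R/\mathfrak b$ has length $|X| - 1$. We can choose it $W$-equivariant, so that
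$K_n = T_n \otimes_{\BC} R$ for graded $W$-modules $T_n$. The complex
$K_{\bullet} \otimes_R P$ is split exact at every prime ideal not containing
$\mathfrak a$, and the remaining primes have depth at least $|X| - 1$. By the
acyclicity lemma of Peskine and Szpiro (see [BH, 1.4]), it is a free resolution
of $P/\mathfrak a$. Its length is at most the height of the proper ideal
$\mathfrak a$. Hence $\mathfrak a$ has height exactly $|X| - 1$, and
$P/\mathfrak a$ is Cohen--Macaulay of dimension $|D| + 1$. This proves (i).

The two resolutions show that
\begin{equation*}
\chi_{P/\mathfrak a} = \chi_P\sum_n(-1)^n\chi_{T_n}
    = \chi_P\,\chi_{R/\mathfrak b}/\chi_R = \psi.
\end{equation*}
Now (ii) follows from (3.2.3), and Proposition 1.6 is proved.

\section{The proof of Proposition 1.7}

\para
For $J \subset D$, let $L_J$ be the subspace of $\BC^D \times \BC$ defined by
$c_a = 0$ for $a \in J$. The set $\pi^{-1}(L_J)$ is cut out of
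$L_J \times \BC^X$ by the $|X|$ equations $x_p[\de_r] = y$, and it is finite over
$L_J$. Hence each of its irreducible components has dimension $|D| + 1 - |J|$
and maps onto $L_J$. The main point is the following lemma, in which we keep the
hypothesis of Proposition 1.7.

\begin{lem}
Let $Z$ be an irreducible component of $\pi^{-1}(L_J)$. Then there is a
homogeneous element of $P^W$, of degree belonging to $J \cup \{g\}$, which does
not vanish identically on $Z$.
\end{lem}

\para
We first show that the lemma implies the proposition. Put $D^* = D \sqcup \{*\}$,
so that $|D^*| = \dim Y$. For $a \in D$, let $E_a$ be the space of invariants of
degree $a$, and let $E_*$ be the space of invariants of degree $g$. Put
$E = \prod_{a \in D^*}E_a$. For $T \subset D^*$, let $Y_T$ be the set of points of
$Y - \{0\}$ at which $E_a$ vanishes exactly for $a \in T$. We have
\begin{equation*}
\tag{4.3.1}
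\dim Y_T \le |D^*| - |T|.
\end{equation*}
Indeed, put $J = T \cap D$. Since $c_a \in E_a$, we have $Y_T \subset \pi^{-1}(L_J)$.
This gives (4.3.1) if $* \notin T$. If $* \in T$, then Lemma 4.2 lowers the
dimension by one.

Consider the set of pairs $(z,f) \in (Y - \{0\}) \times E$ such that $f_a(z) = 0$
for all $a \in D^*$. Over a point of $Y_T$, these are $|D^*| - |T|$ independent
linear conditions on $f$. By (4.3.1), the set of pairs has dimension at most
$\dim E$. The fibres of its projection to $E$ are unions of one-dimensional orbits
of the group $\BC^*$, which acts through the grading. So the image of this
projection has dimension less than $\dim E$. Any $f$ outside the image satisfies
the requirement of Proposition 1.7.

\para
The rest of this section proves Lemma 4.2. Let $\Sigma$ be the set of positive
integers $a$ such that some invariant of degree $a$ does not vanish identically
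on $Z$. If $a \in \Sigma$, then every multiple of $a$ lies in $\Sigma$. The
function $y$ is the restriction of the average of the $x_p[\de_r]$, so
$\de_r \in \Sigma$. We assume that
\begin{equation*}
\tag{4.4.1}
\Sigma \cap J = \emptyset,
\end{equation*}
and we have to show that $g \in \Sigma$. By (4.4.1), $c_a$ is one of the
coordinates on $L_J$ for every $a \in \Sigma \cap D$. We shall prove the
following statement for $0 \le j < r$.

\par\medskip\noindent
(4.4.2) \ If $\de_{j+1} \in \Sigma$, then $s\de_j \in \Sigma$ for some divisor $s$
of $n_j$ which divides $\al_i$ whenever $d_i \le \de_j$.
\par\medskip

Let us see that this suffices. For $s$ as in (4.4.2), the number $s\de_0$ divides
$d_i\al_i$ for all $i$. This is clear if $d_i \le \de_j$, and otherwise $d_i$ is a
multiple of $n_j\de_j$. Thus $s\de_0$ divides $g$. If $g = \de_0$, then $s = 1$ at
every step, and descending induction on $j$ gives $\de_0 \in \Sigma$. If $r = 1$,
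then one step gives $s\de_0 \in \Sigma$, hence $g \in \Sigma$. If $r = 0$, then $g$
is a multiple of $\de_r \in \Sigma$.

\para
Fix $j$ with $\de_{j+1} \in \Sigma$, and put $n = n_j$, $M = \de_r/\de_j$. In what
follows, $i$ runs over the vertices with $d_i \le \de_j$. For $p \in X_i$ and
$k \in \BZ$, put
\begin{equation*}
\xi_p = x_p[\de_j], \qquad S_{i,k} = \sum_{p \in X_i}\xi_p^k.
\end{equation*}
For $k > 0$, $S_{i,k}$ is an invariant of degree $k\de_j$.

Choose a point $z_0 \in Z$ lying over $c = 0$, $y = 1$. At this point the equations
$x_p[\de_r] = y$ read $x_p^{\de_r/d_p} = 1$, and they have simple roots. Hence
$\pi$ maps a neighbourhood of $z_0$ in $Z$ biholomorphically onto an open subset of
$L_J$. The value $\zeta_p$ of $\xi_p$ at $z_0$ is an $M$-th root of unity, so all
$S_{i,k}$ are holomorphic near $z_0$. Put
\begin{equation*}
\Phi = \Bigl\{ k \in \BZ \Bigm| \sum_{p \in X_i}\zeta_p^k \ne 0
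          \text{ for some } i \Bigr\}.
\end{equation*}
Then $\Phi + M\BZ = \Phi$.

If $j + 1 < r$, put $b = c_{\de_{j+1}}$. This is a coordinate on $L_J$, since
$\de_{j+1} \in \Sigma \cap D$. Let $\gamma$ be the germ of the curve in $Z$ through
$z_0$ along which $b$ varies and the other coordinates on $L_J$ are constant. If
$j + 1 = r$, let $\gamma$ be the point $z_0$. We show

\par\medskip\noindent
(4.5.1) \ Let $\kappa \in \Phi + n\BZ$, with $\kappa \notin n\BZ$. Then for some $i$,
the function $S_{i,\kappa}$ is not identically zero on $\gamma$.
\par\medskip

If $j + 1 = r$, then $M = n$, so $\kappa \in \Phi$ and there is nothing to prove.
Assume that $j + 1 < r$, and put $m = n_{j+1}$. Along $\gamma$, the function
$x_p[\de_{j+2}]$ is a root of unity, hence constant. By (1.5.1), this means that
\begin{equation*}
\xi_p^{nm} + b\,\xi_p^{n(m-1)} = \zeta_p^{nm}.
\end{equation*}
Let $v(b)$ be the power series with $v(0) = 1$ and $v^{nm} + b\,v^{n(m-1)} = 1$. Then
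$\xi_p = \zeta_p\,v(b\zeta_p^{-n})$. If we write $v^{\kappa} = \sum_N a_Nb^N$, we get
\begin{equation*}
\tag{4.5.2}
S_{i,\kappa}|_{\gamma} = \sum_{N \ge 0}a_N
     \Bigl(\sum_{p \in X_i}\zeta_p^{\kappa - nN}\Bigr)b^N.
\end{equation*}
The series $w = v^{nm}$ satisfies $w = 1 - b\,w^{(m-1)/m}$. By the Lagrange inversion
formula,
\begin{equation*}
a_N = (-1)^N\frac{\rho_0}{\rho_N}\binom{\rho_N}{N}, \qquad
\rho_N = \frac{\kappa/n + (m-1)N}{m}.
\end{equation*}
As $\kappa/n$ is not an integer, no $\rho_N$ is an integer. Hence $a_N \ne 0$ for all
$N$. Since $\Phi$ is periodic, we can choose $N \ge 0$ with $\kappa - nN \in \Phi$. Then
(4.5.2) is non-zero for some $i$, and (4.5.1) follows.

\para
Let $T$ be the set of $k \in \{1, \dots, n\}$ such that $k\de_j \in \Sigma$. We regard
$T$ as a subset of $\BZ/n\BZ$. It contains $n$, by our assumption on $j$. We show that
\begin{equation*}
\tag{4.6.1}
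T + \Phi \subset T \quad\text{in } \BZ/n\BZ.
\end{equation*}
Let $a \in T$, and let $k \in \{1, \dots, n\}$ satisfy $k - a \in \Phi + n\BZ$. We may
assume that $k \ne a$ and $k \ne n$. If $a = n$, then (4.5.1) with $\kappa = k$ shows
that $k \in T$.

Assume that $a < n$. Then $a\de_j \in \Sigma \cap D$, so $c = c_{a\de_j}$ is a coordinate
on $L_J$. Near $z_0$, the function $x_p[\de_{j+1}] = B_j(\xi_p)$ is determined by $y$
and the coefficients of $B_{j+1}, \dots, B_{r-1}$. So it does not depend on $c$. On
$\gamma$ we have $B_j(z) = z^n$, and differentiation with respect to $c$ gives
\begin{equation*}
n\,\xi_p^{n-1}\frac{\partial\xi_p}{\partial c} + \xi_p^{n-a} = 0
\quad\text{on } \gamma.
\end{equation*}
It follows that
\begin{equation*}
\tag{4.6.2}
\frac{\partial S_{i,k}}{\partial c} = -\frac{k}{n}\,S_{i,k-a}
\quad\text{on } \gamma.
\end{equation*}
By (4.5.1) with $\kappa = k - a$, the right hand side is non-zero for some $i$. Hence
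$S_{i,k}$ does not vanish identically on $Z$, and $k \in T$. This proves (4.6.1).

\para
Let $s$ be the positive generator of the subgroup of $\BZ$ generated by $n$ and
$\Phi$. Then $s$ divides $n$. Since $T$ contains the zero element of the finite group
$\BZ/n\BZ$, it follows from (4.6.1) that $s \in T$, that is, $s\de_j \in \Sigma$.

On the other hand, $\Phi \subset s\BZ$. So for each $i$, the sum
$\sum_{p \in X_i}\zeta_p^k$ vanishes whenever $s$ does not divide $k$. By Fourier
inversion on the group of $M$-th roots of unity, the multiset
$\{\zeta_p \mid p \in X_i\}$ is invariant under multiplication by the $s$-th roots of
unity. Hence $s$ divides $|X_i| = \al_i$. Thus (4.4.2) holds. Lemma 4.2, and with it
Proposition 1.7, is now proved.

\end{document}
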